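\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{qst}[thm]{Question}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lt}{\mathtt{Lt}}
\newcommand{\ca}{$C^*$-algebra}

\title{Equivariant semiprojectivity and the Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

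\begin{document}

\begin{abstract}
We show that an action of a finite group with the Rokhlin property on a separable \ca\ is equivariantly semiprojective if and only if the algebra is semiprojective. This answers a question of Phillips, S{\o}rensen and Thiel which originates with Elliott. In the unital case, it follows that semiprojectivity passes to the crossed product and to the fixed point algebra. Gardella's version of the question for compact groups has a negative answer for every group that is not a Lie group.

The main tool is an equivariant, noncommutative form of Hanner's characterization of absolute neighborhood retracts. We also use it to lift equivariant order zero maps with finite dimensional domain, and to prove that every compact group action on a one-dimensional noncommutative CW-complex, or on a unital commutative semiprojective \ca, is equivariantly semiprojective.
\end{abstract}

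\maketitle
\tableofcontents

\section{Introduction}

Semiprojectivity, in the form given to it by Blackadar \cite{Bla85}, is the noncommutative counterpart of being an absolute neighborhood retract (ANR). It allows one to replace approximate homomorphisms by exact ones. The basic examples include the Cuntz algebras and the one-dimensional noncommutative CW-complexes of Eilers, Loring and Pedersen \cite{ELP}. S{\o}rensen and Thiel \cite{ST} proved that, for a compact metrizable space $X$, the algebra $C(X)$ is semiprojective exactly when $X$ is an ANR of dimension at most one.

Phillips \cite{Phi} introduced the equivariant notion, and verified it for compact group actions on finite dimensional \ca s and for quasifree actions on $\mathcal{O}_n$. Phillips, S{\o}rensen and Thiel \cite{PST} showed that an algebra with an equivariantly semiprojective action of a compact group is semiprojective, and that the converse fails already for $\Z_2$. In 2010, Elliott asked how this notion is related to the Rokhlin property \cite{Izu,HW}. The following precise form of his question is posed in Section~5 of \cite{PST}:
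\begin{quote}
\emph{Must a Rokhlin action of a finite group on a semiprojective \ca\ be equivariantly semiprojective?}
\end{quote}
It is suggested there that one might have to assume simplicity, or settle for a weak form of semiprojectivity. Gardella \cite[Theorem~4.4]{Gar} proved that the translation action of a compact abelian group $G$ on $C(G)$ is equivariantly semiprojective if and only if $G$ is a Lie group of dimension at most one. This led him to ask the same question for all compact groups \cite[Question~4.5]{Gar}.

We answer the first question affirmatively, with no hypothesis on the algebra beyond separability, and the second one negatively. The method also yields equivariant versions, for arbitrary actions of arbitrary compact groups, of the theorems of Eilers--Loring--Pedersen and S{\o}rensen--Thiel.

\medskip

Section~2 contains the method. Hanner \cite{Han} proved that a separable metric space is an ANR if it is dominated by ANRs through arbitrarily small homotopies. Theorem~\ref{thm:criterion} is an analog for compact group actions on \ca s. In it, the homotopies are allowed to run through the sequence algebra, which is where averaging over Rokhlin towers puts them. A first application is an equivariant version of Loring's theorem on cones \cite{Lor}.

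\begin{thmintro} (See Theorem~\ref{thm:cone}).
Let a compact group act on a finite dimensional \ca\ $F$. Then $C_0((0,1])\otimes F$ is equivariantly projective. That is, equivariant completely positive contractive order zero maps out of $F$ lift along all equivariant surjections.
\end{thmintro}

Section~3 is devoted to Rokhlin actions, and contains our main result.

\begin{thmintro}\label{intro:finite} (See Theorem~\ref{thm:finite}).
Let $\alpha$ be an action of a finite group on a separable \ca\ $A$, and suppose that $\alpha$ has the Rokhlin property. Then $\alpha$ is equivariantly semiprojective if and only if $A$ is semiprojective.
\end{thmintro}

\begin{corintro} (See Corollary~\ref{cor:crossed}).
If $\alpha$ is a Rokhlin action of a finite group $G$ on a separable, unital, semiprojective \ca\ $A$, then $A\rtimes_\alpha G$ and $A^\alpha$ are semiprojective.
\end{corintro}

The permanence results for Rokhlin actions in \cite{OP,GarCP,BS} come from local approximation. That technique reaches \emph{weak} semiprojectivity \cite{GarCP}, but it does not produce the exact lifts that are needed here.

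For general compact groups, we prove the following.

\begin{thmintro}\label{intro:compact} (See Theorems~\ref{thm:reduction} and~\ref{thm:nonLie}).
Let $\alpha$ be a Rokhlin action of a compact group $G$ on a nonzero, separable, semiprojective \ca\ $A$. Then $\alpha$ is equivariantly semiprojective if and only if it is approximately so, in the sense of Definition~\ref{df:sp}. This never happens if $G$ is not a Lie group. In particular, every such group has a Rokhlin action on $\mathcal{O}_2$ which is not equivariantly semiprojective.
\end{thmintro}

We do not decide the case of Lie groups of positive dimension acting on arbitrary semiprojective algebras; see Question~\ref{qst:Lie}. In Section~4, we find two classes of algebras for which no assumption on the group or on the action is needed.

\begin{thmintro} (See Theorems~\ref{thm:NCCW} and~\ref{thm:commutative}).
Let $G$ be a compact group.
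\begin{enumerate}
\item Every action of $G$ on a one-dimensional noncommutative CW-complex is equivariantly semiprojective.
\item If $X$ is a compact metrizable $G$-space, then $C(X)$ is equivariantly semiprojective if and only if $X$ is an ANR with $\dim(X)\leq 1$.
\end{enumerate}
\end{thmintro}

Part~(1) covers interval algebras, circle algebras and dimension drop algebras. Gardella's theorem is the case of part~(2) in which $G$ is abelian and $X=G$.

\medskip

Throughout, $G$ is a second-countable compact group with normalized Haar measure. A \emph{$G$-algebra} is a \ca\ with a continuous action of $G$, and a \emph{$G$-homomorphism} is an equivariant $*$-homomorphism. Neither is assumed to be unital. Paths of homomorphisms are point-norm continuous. We write $\Lt$ for actions by left translation.

\section{A homotopy criterion and permanence properties}

This section proves the criterion (Theorem~\ref{thm:criterion}) on which the rest of the paper depends. In Subsection~2.2, we apply it to order zero maps and obtain two permanence properties. We first fix some terminology.

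\begin{df}\label{df:sp}
A \emph{lifting problem} for a $G$-algebra $A$ consists of a $G$-algebra $(B,\beta)$, invariant ideals $J_1\subseteq J_2\subseteq\cdots$ in $B$, and a $G$-homomorphism $\varphi\colon A\to B/J$, where $J=\overline{\bigcup_nJ_n}$. We denote the quotient maps onto $B/J$ by $\pi$. A \emph{partial lift} of a $G$-homomorphism into $B/J$ is a lift to a $G$-homomorphism into some $B/J_n$.
\begin{enumerate}
\item A $G$-homomorphism $\theta\colon D\to A$ is \emph{$G$-semiprojective} if $\varphi\theta$ has a partial lift for every lifting problem $\varphi$ for $A$.
\item $A$ is \emph{$G$-semiprojective}, or \emph{equivariantly semiprojective}, if $\id_A$ is $G$-semiprojective.
\item $A$ is \emph{approximately $G$-semiprojective} if $\id_A$ is the pointwise limit of a sequence of $G$-semiprojective endomorphisms.
\item $A$ is \emph{$G$-projective} if $G$-homomorphisms out of $A$ lift along all surjective $G$-homomorphisms.
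\end{enumerate}
\end{df}

Conditions (2) and (4) are from \cite{Phi,PST}, and (3) is an equivariant form of weak semiprojectivity. We use the following standard facts without comment.
\begin{itemize}
\item A $G$-homomorphism that factors through a $G$-semiprojective algebra is $G$-semiprojective.
\item The norms $\|b+J_n\|$ decrease to $\|b+J\|$, uniformly on compact subsets of $B$. In particular, $\bigcup_n(L\cap J_n)$ is dense in $L\cap J$ for every subalgebra $L\subseteq B$.
\item Invariant elements have invariant lifts, by averaging.
\item For unital $A$, it is equivalent to require (2) only for unital problems and unital lifts. Indeed, an invariant projection in $B/J$ lifts to one in some $B/J_n$, and a partial lift of a unital map becomes unital for large $n$.
\end{itemize}
We also use Phillips' theorem \cite{Phi} that finite dimensional $G$-algebras are $G$-semiprojective.

For a $G$-algebra $(A,\alpha)$, let $\ell^\infty_\alpha(\N,A)$ be the algebra of those bounded sequences on which $G$ acts norm continuously, and set $A_{\infty,\alpha}=\ell^\infty_\alpha(\N,A)/c_0(\N,A)$. It contains $A$ as the classes of constant sequences.

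\subsection{The criterion}
It is convenient to regard approximate homomorphisms out of $A$ as homomorphisms out of a projective cover.

\begin{lma}\label{lma:cover}
Every separable $G$-algebra is an equivariant quotient of a separable $G$-projective algebra.
\end{lma}
\begin{proof}
Let $V$ be a finite dimensional unitary representation of $G$, with orthonormal basis $(v_i)$. Let $P_V$ be the universal \ca\ generated by the range of a linear map $x$ on $V$ satisfying $\|\sum_ix(v_i)x(v_i)^*\|\leq 1$. The sum does not depend on the basis, so $g\cdot x(v)=x(gv)$ defines an action on $P_V$.

An equivariant linear map from $V$ to a quotient has an equivariant linear lift $y$, by averaging. The element $b=\sum_iy(v_i)y(v_i)^*$ is invariant. Set $f(t)=\min\{1,t^{-1/2}\}$. If the original map satisfies the norm condition, then $v\mapsto f(b)y(v)$ is an equivariant lift which satisfies it too. Thus $P_V$ is $G$-projective, and so is any countable full free product of such algebras. By the Peter--Weyl theorem, one of these free products maps onto the given algebra.
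\end{proof}

\begin{nota}\label{nota:cover}
Given a separable $G$-algebra $A$, fix a surjection $q\colon P\to A$ as in Lemma~\ref{lma:cover}, and an invariant strictly positive element $h$ of $\ker(q)$. Let $I_k$ be the ideal of $P$ generated by $(h-\frac1k)_+$, and let $q_k\colon P\to P/I_k$ be the quotient map. The ideals $I_k$ are invariant and increasing, with dense union in $\ker(q)$. A homomorphism $\rho$ out of $P$ factors through $P/I_k$ if $\|\rho(h)\|\leq\frac1k$, and through $A$ if $\rho(h)=0$.

Fix a dense sequence $(x_i)$ in the unit ball of $P$. For any $G$-algebra $B$, the formula
\[d(\rho,\rho')=\sum_{i=1}^\infty2^{-i}\|\rho(x_i)-\rho'(x_i)\|\]
defines a complete metric on the set of $G$-homomorphisms $P\to B$.
\end{nota}

The next lemma is an equivariant version, with a norm estimate, of Shulman's homotopy lifting theorem for asymptotic homomorphisms \cite{Shu}; compare also \cite{Bla16}. Its proof uses the construction of Connes and Higson \cite{CH}.

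\begin{lma}\label{lma:lifting}
Let $P$ be $G$-projective, and let $\pi\colon B\to C$ be a surjective $G$-homomorphism with $B$ separable. Let $\psi\colon P\to B$ be a $G$-homomorphism, and let $(\varphi_t)_{t\in[0,1]}$ be a path of $G$-homomorphisms $P\to C$ with $\varphi_1=\pi\psi$. Then there are $G$-homomorphisms $\rho_n\colon P\to B$, for $n\in\N$, such that $\pi\rho_n=\varphi_0$ and
\[\limsup_{n\to\infty}\|\rho_n(x)-\psi(x)\|\leq\max_{t\in[0,1]}\|\varphi_t(x)-\varphi_1(x)\|\qquad\text{for all }x\in P.\]
\end{lma}
\begin{proof}
Set $J=\ker(\pi)$. Averaging a quasicentral approximate unit over $G$, we obtain invariant positive contractions $e_n\in J$ with $e_nj\to j$ for $j\in J$ and $e_nb-be_n\to0$ for $b\in B$.

Let $S\subseteq\ell^\infty_\beta(\N,B)$ consist of the sequences $(b_n)$ for which $\pi(b_n)$ does not depend on $n$. Since $S\cap c_0(\N,B)=c_0(\N,J)$, the quotient $E=S/c_0(\N,J)$ is a subalgebra of $B_{\infty,\beta}$, and $\pi$ induces a map $\overline\pi\colon E\to C$. There is a $G$-homomorphism
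\[\Lambda\colon C([0,1],B)\to E,\qquad\Lambda(f\otimes b)=[(f(e_n)b)_n].\]
It satisfies $\overline\pi(\Lambda(\xi))=\pi(\xi(0))$ for all $\xi$, and it sends the constant function $b$ to $b$. It vanishes on $C_0([0,1),J)$, because $f(e_n)j\to f(1)j$ for $j\in J$. The map $\xi\mapsto(\pi\circ\xi,\xi(1))$ identifies $C([0,1],B)/C_0([0,1),J)$ with
\[Z=\{(\eta,b)\in C([0,1],C)\oplus B\colon\eta(1)=\pi(b)\},\]
so we may regard $\Lambda$ as defined on $Z$.Define $\Psi\colon P\to E$ by $\Psi(x)=\Lambda\big((\varphi_t(x))_t,\psi(x)\big)$. Then $\overline\pi\Psi=\varphi_0$, and
\[\Psi(x)-\psi(x)=\Lambda\big((\varphi_t(x)-\varphi_1(x))_t,0\big).\]
Lift $\Psi$ to a $G$-homomorphism $P\to S$, and let $\rho_n$ be its coordinates.
\end{proof}

Here is the idea of the next proof. Suppose we have an exact lift of $\varphi$ which is only approximately multiplicative. Composing with a semiprojective endomorphism $\theta$ close to the identity makes it multiplicative, but then it lifts $\varphi\theta$. Lemma~\ref{lma:lifting} turns it back into a lift of $\varphi$, with an arbitrarily small loss of multiplicativity. Both steps are small perturbations, so the process can be iterated to convergence.

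\begin{thm}\label{thm:criterion}
A separable $G$-algebra $(A,\alpha)$ is $G$-semiprojective if and only if, for every finite set $F\subseteq A$ and every $\ep>0$, there is a path $(\theta_t)_{t\in[0,1]}$ of $G$-homomorphisms $A\to A_{\infty,\alpha}$ such that:
\begin{enumerate}
\item $\theta_0$ is the canonical inclusion;
\item $\theta_1(A)\subseteq A$, and $\theta_1\colon A\to A$ is $G$-semiprojective;
\item $\|\theta_t(a)-a\|<\ep$ for all $a\in F$ and all $t\in[0,1]$.
\end{enumerate}
\end{thm}
\begin{proof}
If $A$ is $G$-semiprojective, take the constant path. For the converse, we use Notation~\ref{nota:cover}.

\smallskip
\emph{Claim:} for every $\ep>0$ there is $\delta>0$ with the following property. Let $\pi\colon B\to C$ be a surjective $G$-homomorphism with $B$ separable. Let $\varphi\colon A\to C$ and $\rho\colon P\to B$ be $G$-homomorphisms with $\pi\rho=\varphi q$ and $\|\rho(h)\|\leq\delta$. Then for every $\delta'>0$ there is a $G$-homomorphism $\rho'\colon P\to B$ with
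\[\pi\rho'=\varphi q,\qquad\|\rho'(h)\|\leq\delta',\qquad d(\rho,\rho')<3\ep.\]

To prove this, choose a path satisfying (1), (2) and
\begin{equation}\label{eq:small}
\sum_i2^{-i}\max_t\|\theta_t(q(x_i))-q(x_i)\|<\ep.
\end{equation}
Apply (2) to the lifting problem given by $A\cong P/\ker(q)$ and the ideals $I_k$. We get a partial lift $\sigma\colon A\to P/I_k$ of $\theta_1$. As $k$ is increased, $d(\sigma q,q_k)$ decreases to $d(\theta_1q,q)<\ep$. Fix $k$ with $d(\sigma q,q_k)<\ep$, and set $\delta=\frac1k$.

Let $\pi,\varphi,\rho,\delta'$ be given. Write $\rho=\overline\rho q_k$, and set $\psi=\overline\rho\sigma q$. Then
\begin{equation}\label{eq:psi}
\pi\psi=\varphi\theta_1q,\qquad\psi(h)=0,\qquad d(\psi,\rho)<\ep.
\end{equation}

The path $(\theta_tq)_t$ is a $G$-homomorphism from $P$ to the algebra of continuous functions $[0,1]\to A_{\infty,\alpha}$ with endpoints in $A$. This algebra is a quotient of the algebra of continuous functions $[0,1]\to\ell^\infty_\alpha(\N,A)$ whose endpoints are constant sequences. Lifting and taking coordinates, we get paths $(\Theta^{(m)}_t)_t$ of $G$-homomorphisms $P\to A$ with $\Theta^{(m)}_0=q$ and $\Theta^{(m)}_1=\theta_1q$. By equicontinuity in $t$,
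\[\limsup_{m\to\infty}\max_t\|\Theta^{(m)}_t(x)-q(x)\|=\max_t\|\theta_t(q(x))-q(x)\|\]
for all $x\in P$. By (\ref{eq:small}) and since $q(h)=0$, for large $m$ the path $\Theta=\Theta^{(m)}$ satisfies
\[\max_t\|\Theta_t(h)\|<\delta'\qquad\text{and}\qquad\sum_i2^{-i}\max_t\|\Theta_t(x_i)-\Theta_1(x_i)\|<2\ep.\]

Apply Lemma~\ref{lma:lifting} to $\psi$ and the path $(\varphi\Theta_t)_t$. Since $\psi(h)=0$ and $\Theta_1(h)=0$, the resulting lifts $\rho_n$ of $\varphi q$ satisfy $\limsup_n\|\rho_n(h)\|<\delta'$ and $\limsup_nd(\rho_n,\psi)<2\ep$. In view of (\ref{eq:psi}), we can take $\rho'=\rho_n$ for large $n$. This proves the claim.

\smallskip
Let $\delta_j$ be the constant in the claim for $\ep=2^{-j}$; we may assume that $\delta_j\to0$. Given a lifting problem $\varphi\colon A\to B/J$, lift $\varphi q$ to a $G$-homomorphism $P\to B$. It sends $h$ into $J$, so for some $n$ the induced map $\rho^{(1)}\colon P\to B/J_n$ satisfies $\|\rho^{(1)}(h)\|\leq\delta_1$. Apply the claim repeatedly to the surjection $\rho^{(1)}(P)\to\varphi(A)$. We obtain lifts $\rho^{(j)}\colon P\to B/J_n$ of $\varphi q$ with
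\[\|\rho^{(j)}(h)\|\leq\delta_j\qquad\text{and}\qquad d(\rho^{(j)},\rho^{(j+1)})<3\cdot2^{-j}.\]
Their limit is a $G$-homomorphism which lifts $\varphi q$ and vanishes on $h$. It induces a partial lift of $\varphi$.
\end{proof}

The second assertion below is modeled on Thiel's theorem that contractible semiprojective \ca s are projective \cite{Thi}.

\begin{cor}\label{cor:path}
Let $A$ be a separable $G$-algebra. Let $(\theta_s)_{s\in[0,1]}$ be a path of $G$-homomorphisms $A\to A$ such that $\theta_0=\id_A$ and $\theta_s$ is $G$-semiprojective for all $s>0$. Then $A$ is $G$-semiprojective. If moreover $\theta_1=0$, then $A$ is $G$-projective.
\end{cor}
\begin{proof}
For the first assertion, apply Theorem~\ref{thm:criterion} to short initial segments of the path. In particular, $\id_A$ has a partial lift $\sigma\colon A\to P/I_k$.

Suppose that $\theta_1=0$. Let $\pi\colon B\to C$ be a surjective $G$-homomorphism, and let $\varphi\colon A\to C$ be a $G$-homomorphism. We may assume that $C=\varphi(A)$ and that $B$ is separable. Lemma~\ref{lma:lifting}, applied to $\psi=0$ and the path $(\varphi\theta_tq)_t$, gives lifts $\rho_n$ of $\varphi q$ with $\rho_n(h)\to0$. For large $n$ we can write $\rho_n=\overline\rho_nq_k$, and then $\overline\rho_n\sigma$ lifts $\varphi$.
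\end{proof}

\subsection{Order zero maps and permanence properties}
Let $F$ be a finite dimensional $G$-algebra. The trace of the left regular representation of $F$ is invariant under all automorphisms. It therefore gives an inner product which makes $F$ into a unitary representation $V$ of $G$. A computation with matrix units shows that every orthonormal basis $(v_i)$ of $V$ satisfies
\begin{equation}\label{eq:basis}
\sum_iv_iv_i^*=1\qquad\text{and}\qquad\sum_ixv_i\otimes v_i^*=\sum_iv_i\otimes v_i^*x\quad\text{for all }x\in F.
\end{equation}

Write $CF=C_0((0,1])\otimes F$, and let $t$ denote the identity function on $(0,1]$. By \cite{WZ}, the formula $L(x)=\varphi(t\otimes x)$ is a bijection between homomorphisms $\varphi$ out of $CF$ and completely positive contractive order zero maps $L$ out of $F$. It respects equivariance.

\begin{thm}\label{thm:cone}
For every finite dimensional $G$-algebra $F$, the cone $CF$ is $G$-projective.
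\end{thm}
\begin{proof}
For $s\in[0,1]$, define $\theta_s\colon CF\to CF$ by $\theta_s(f)(t)=f((t-s)_+)$. Then $\theta_0=\id$ and $\theta_1=0$. By Corollary~\ref{cor:path}, it suffices to show that $\theta_s$ is $G$-semiprojective for $s>0$. Let $\varphi\colon CF\to B/J$ be a lifting problem.

Let $\lambda\colon F\to\B(V)$ be left multiplication, which is equivariant. The row
\[z=\big(\varphi(t^{1/2}\otimes v_i)\big)_i\in\B(V,\C)\otimes B/J\]
is invariant under the diagonal action. By (\ref{eq:basis}), we have $z\lambda(x)z^*=\varphi(t\otimes x)$ for $x\in F$. The matrix $z^*z=(\varphi(t\otimes v_i^*v_j))_{i,j}$ commutes with $\lambda(F)$, because $v^*(xw)=(x^*v)^*w$ for $v,w,x\in F$. Lift $z^*z$ to an invariant positive contraction $k\in\lambda(F)'\otimes B$, and lift $z$ to an invariant row $T$. After replacing $B$ by some $B/J_n$, we have $\|T^*T-k\|\leq s/2$.

We now argue as in R{\o}rdam's lemma \cite{Ror}. Set $c=(k-s)_+$ and $X=Tc^{1/2}$. Then
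\[X^*X\geq c^{1/2}\left(k-\tfrac s2\right)c^{1/2}\geq\tfrac s2c,\]
so $c^{1/2}$ lies in the hereditary subalgebra generated by $X^*X$. Hence the limit
\[Y=\lim_{m\to\infty}X\left(X^*X+\tfrac1m\right)^{-1/2}c^{1/2}\]
exists in norm, and $Y$ is an invariant row with $Y^*Y=c$. Since $c$ commutes with $\lambda(F)$, the equivariant completely positive contraction $L(x)=Y\lambda(x)Y^*$ has order zero.

Set $f(t)=((t-s)_+/t)^{1/2}$. By functional calculus, $\pi(Y)=zf(z^*z)=f(zz^*)z$. As $zz^*=\varphi(t\otimes1)$, we get
\[\pi(L(x))=\varphi((t-s)_+\otimes x)=\varphi(\theta_s(t\otimes x)).\]
Thus the homomorphism associated to $L$ is a partial lift of $\varphi\theta_s$.
\end{proof}

\begin{prop}\label{prop:permanence}
\
\begin{enumerate}
\item Let $Y$ be a finite $G$-set, and let $A=\bigoplus_{y\in Y}A_y$ be a separable $G$-algebra with $\alpha_g(A_y)=A_{gy}$. If each $A_y$ is $G_y$-semiprojective, where $G_y$ is the stabilizer of $y$, then $A$ is $G$-semiprojective.
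\item Let $F$ be a finite dimensional $G$-algebra, and let $D$ be a separable semiprojective \ca\ with the trivial action. Then $F\otimes D$ is $G$-semiprojective.
\end{enumerate}
\end{prop}
\begin{proof}
In each case, let $\varphi$ be a lifting problem.

(1). Choose strictly positive contractions $a_y\in A_y$ with $\alpha_g(a_y)=a_{gy}$. By Theorem~\ref{thm:cone} for $F=C(Y)$, the elements $\varphi(a_y)$ lift to pairwise orthogonal positive elements $b_y\in B$ with $\beta_g(b_y)=b_{gy}$. The algebra $B_y=\overline{b_yBb_y}$ is $G_y$-invariant, and $\pi(B_y)$ contains $\varphi(A_y)$. For one $y$ in each orbit, choose a $G_y$-equivariant partial lift $\psi_y\colon A_y\to B_y/(B_y\cap J_n)$, using the same $n$ for all orbits. Set $\psi_{gy}=\beta_g\psi_y\alpha_g^{-1}$. These maps are well defined and have orthogonal ranges in $B/J_n$. Their sum is a partial lift of $\varphi$.

(2). Let $d\in D$ be a strictly positive contraction. By Theorem~\ref{thm:cone}, the map $x\mapsto\varphi(x\otimes d)$ lifts to an equivariant order zero map $L\colon F\to B$. Set $B_0=\overline{L(1)BL(1)}$. By \cite{WZ}, there is a unique unital homomorphism $\omega\colon F\to M(B_0)$ with $\omega(x)L(1)=L(x)$. It is equivariant, by uniqueness. Since $d$ is strictly positive, $\pi(B_0)$ contains $\varphi(F\otimes D)$, and on this subalgebra $\omega(x)$ acts as the multiplier $x\otimes1$.

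Let $B_1$ consist of the invariant elements of $B_0$ that commute with $\omega(F)$. Averaging over the unitary group of $F$ and then over $G$ shows that $\pi(B_1)$ contains $\varphi(1\otimes D)$. Choose a partial lift $\psi\colon D\to B_1/(B_1\cap J_n)$ of $\varphi|_{1\otimes D}$. Then $x\otimes a\mapsto\omega(x)\psi(a)$ is a partial lift of $\varphi$.
\end{proof}

\section{Rokhlin actions on semiprojective $C^*$-algebras}

We now prove Theorems~\ref{intro:finite} and~\ref{intro:compact}. The arguments work equally well relative to a subgroup, and we present them in that form.

\begin{df}\label{df:Rokhlin}
Let $(A,\alpha)$ be a separable $G$-algebra, and let $H$ be a closed subgroup of $G$. We say that $\alpha$ has the \emph{Rokhlin property relative to $H$} if there is a $G$-homomorphism
\[r\colon(C(G/H)\otimes A,\Lt\otimes\alpha)\to A_{\infty,\alpha}\]
with $r(1\otimes a)=a$ for all $a\in A$. For $H=\{1\}$, this is the \emph{Rokhlin property}.
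\end{df}

This formulation of the Rokhlin property is due to Barlak and Szab\'o \cite{BS}. For unital $A$, such a map $r$ amounts to a unital $G$-homomorphism $C(G)\to A_{\infty,\alpha}\cap A'$, so we recover the definition in \cite{HW,Gar}. The Rokhlin property implies all of its relative versions.

The following lemma is a controlled form of the fact that close homomorphisms out of a semiprojective algebra are homotopic \cite{Bla85,Bla16}.

\begin{lma}\label{lma:close}
Let $H$ be a compact group, let $A$ be $H$-semiprojective, and let $\eta_n\colon A\to A$ be $H$-homomorphisms converging pointwise to $\id_A$. Then, for all large $n$, there are paths $(\eta_{n,t})_{t\in[0,1]}$ of $H$-homomorphisms $A\to A$ with $\eta_{n,0}=\id_A$ and $\eta_{n,1}=\eta_n$, such that
\[\lim_{n\to\infty}\max_t\|\eta_{n,t}(a)-a\|=0\qquad\text{for all }a\in A.\]
\end{lma}
\begin{proof}
Let $X=[0,1]\times(\N\cup\{\infty\})$, and let $Y$ be the closed set of those $(t,n)\in X$ with $t\in\{0,1\}$ or $n=\infty$. Define $\varphi\colon A\to C(Y,A)$ by $\varphi(a)(1,n)=\eta_n(a)$ for $n\in\N$, and $\varphi(a)(y)=a$ at all other points. The closed sets $Y_m=Y\cup\{(t,n)\colon n\geq m\}$ decrease to $Y$, so they define a lifting problem with $B=C(X,A)$. Take a partial lift $A\to C(Y_m,A)$, and let $\eta_{n,t}$ be its evaluation at $(t,n)$. The last assertion follows from continuity along $[0,1]\times\{\infty\}$.
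\end{proof}

The algebra $B$ in a lifting problem carries an arbitrary action, so we cannot average in $B$. Theorem~\ref{thm:criterion} avoids this difficulty, because it only asks for homotopies in the sequence algebra of $A$ itself.

\begin{thm}\label{thm:reduction}
Let $(A,\alpha)$ be a separable $G$-algebra with the Rokhlin property relative to a closed subgroup $H$. Then $A$ is $G$-semiprojective if and only if it is $H$-semiprojective and approximately $G$-semiprojective.
\end{thm}
\begin{proof}
Equivariant semiprojectivity passes to closed cocompact subgroups, by Theorem~3.11 of \cite{PST}. This proves the forward implication.

For the converse, let $\eta_n$ be $G$-semiprojective endomorphisms converging pointwise to $\id_A$, and let $\eta_{n,t}$ be as in Lemma~\ref{lma:close}. Since $\eta_{n,t}$ is $H$-equivariant, we can define a path of homomorphisms $\widetilde\eta_{n,t}\colon A\to C(G/H,A)$ by
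\[\widetilde\eta_{n,t}(a)(gH)=\alpha_g\big(\eta_{n,t}(\alpha_g^{-1}(a))\big).\]
For $s\in G$, we have
\[\alpha_s\big(\widetilde\eta_{n,t}(a)(s^{-1}gH)\big)=\widetilde\eta_{n,t}(\alpha_s(a))(gH),\]
so these maps are equivariant for $\Lt\otimes\alpha$. Since $\id_A$ and $\eta_n$ are $G$-equivariant, we also have $\widetilde\eta_{n,0}(a)=1\otimes a$ and $\widetilde\eta_{n,1}(a)=1\otimes\eta_n(a)$.

Let $r$ be as in Definition~\ref{df:Rokhlin}, and set $\theta_{n,t}=r\widetilde\eta_{n,t}$. This is a path of $G$-homomorphisms $A\to A_{\infty,\alpha}$ from the inclusion to $\eta_n$. For $a\in A$,
\[\max_t\|\theta_{n,t}(a)-a\|\leq\max_t\max_{g\in G}\|\eta_{n,t}(\alpha_g(a))-\alpha_g(a)\|.\]
The right-hand side tends to zero as $n\to\infty$, because the orbit of $a$ is compact. By Theorem~\ref{thm:criterion}, $A$ is $G$-semiprojective.
\end{proof}

\subsection{Finite groups}
When $H$ has finite index, the approximate condition in Theorem~\ref{thm:reduction} is automatic.

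\begin{thm}\label{thm:finite}
Let $(A,\alpha)$ be a separable $G$-algebra with the Rokhlin property relative to an open subgroup $H$. Then $A$ is $G$-semiprojective if and only if it is $H$-semiprojective.

In particular, if $G$ is finite and $\alpha$ has the Rokhlin property, then $A$ is $G$-semiprojective if and only if it is semiprojective.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:reduction}, it suffices to show that $A$ is approximately $G$-semiprojective if it is $H$-semiprojective. The group $G$ permutes the finitely many summands $\delta_{gH}\otimes A$ of $C(G/H)\otimes A$. The stabilizer of $\delta_{gH}\otimes A$ is $gHg^{-1}$, and its action there is conjugate to $\alpha|_H$. By part~(1) of Proposition~\ref{prop:permanence}, $C(G/H)\otimes A$ is $G$-semiprojective.

Regard $r$ as a lifting problem, with $B=\ell^\infty_\alpha(\N,A)$ and with $J_m$ the ideal of sequences supported on $\{1,\ldots,m\}$. The coordinates of a partial lift are $G$-homomorphisms $r_n\colon C(G/H)\otimes A\to A$, defined for large $n$, such that $r_n(1\otimes a)\to a$ for all $a\in A$. The endomorphisms $a\mapsto r_n(1\otimes a)$ factor through $C(G/H)\otimes A$, so they are $G$-semiprojective.
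\end{proof}

\begin{cor}\label{cor:crossed}
Let $G$ be a finite group, let $A$ be a separable, unital, semiprojective \ca, and let $\alpha\colon G\to\Aut(A)$ have the Rokhlin property. Then $A\rtimes_\alpha G$ and $A^\alpha$ are semiprojective.
\end{cor}
\begin{proof}
By Theorem~5.1 of \cite{PST}, the crossed product of a unital $G$-semiprojective algebra by the finite group $G$ is semiprojective. This applies to $A$, by Theorem~\ref{thm:finite}.

Let $u_g\in A\rtimes_\alpha G$ be the canonical unitaries. The algebra $A^\alpha$ is isomorphic to the corner given by $e=|G|^{-1}\sum_gu_g$. For large $n$, the map $r_n$ in the previous proof is unital, and the projections $p_g=r_n(\delta_g\otimes1)$ satisfy $|G|\sum_gp_gep_g=1$. Hence $e$ is full. Semiprojectivity is invariant under Morita equivalence of unital \ca s \cite[Corollary~2.29]{Bla85}, so $A^\alpha$ is semiprojective.
\end{proof}

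Without the Rokhlin property, the crossed product need not be semiprojective, even for $G=\Z_2$; see Example~5.4 of \cite{PST}.

It is also asked in Section~5 of \cite{PST} whether semiprojectivity of both $A$ and $A\rtimes_\alpha G$ implies equivariant semiprojectivity. By duality, we obtain a positive answer for approximately representable actions. These are the actions whose dual has the Rokhlin property \cite[Lemma~3.8]{Izu}.

\begin{cor}
Let $\alpha$ be an approximately representable action of a finite abelian group $G$ on a separable, unital \ca\ $A$. Then $A$ is $G$-semiprojective if and only if $A\rtimes_\alpha G$ is semiprojective.
\end{cor}
\begin{proof}
One implication is Theorem~5.1 of \cite{PST}. Suppose that $A\rtimes_\alpha G$ is semiprojective, and let $\varphi\colon A\to B/J$ be a unital lifting problem. By Theorem~\ref{thm:finite}, $\varphi\rtimes G$ has a unital $\widehat G$-equivariant partial lift $\psi$ with values in $(B/J_n)\rtimes G$. Then $\psi(A)\subseteq B/J_n$.

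The element $x=|G|^{-1}\sum_g\psi(u_g)u_g^*$ is $\widehat G$-invariant, so it also lies in $B/J_n$. It satisfies $\psi(u_g)x=xu_g$ and $\pi(x)=1$. After increasing $n$, it is invertible, and the unitary $v=x|x|^{-1}$ has the same two properties. Thus $a\mapsto v^*\psi(a)v$ is a $G$-equivariant partial lift of $\varphi$.
\end{proof}

\subsection{Infinite compact groups}
Small subgroups obstruct equivariant semiprojectivity of Rokhlin actions, whatever the algebra is.

\begin{thm}\label{thm:nonLie}
Suppose that $G$ is not a Lie group, and let $(A,\alpha)$ be a nonzero separable $G$-algebra with the Rokhlin property. Then every $G$-semiprojective endomorphism of $A$ is zero. In particular, $A$ is not approximately $G$-semiprojective.
\end{thm}
\begin{proof}
We first show that a $G$-homomorphism $\psi\colon A\to D$ is zero if some $s\in G\setminus\{1\}$ acts trivially on $D$. Let $\Psi$ be the composition of $r$ with the map that $\psi$ induces on sequence algebras. Then $\Psi\circ(\Lt_s\otimes\alpha_s)=\Psi$. If $f\in C(G)$ is positive and $f\,\Lt_s(f)=0$, then for all $a\in A$,
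\[\Psi(f\otimes a)^*\Psi(f\otimes a)=\Psi\big(f\,\Lt_s(f)\otimes a^*\alpha_s(a)\big)=0.\]
There is a finite partition of unity on $G$ consisting of such functions, so $\psi(a)=\Psi(1\otimes a)=0$.

Choose decreasing closed normal subgroups $N_k$, with trivial intersection, such that each $G/N_k$ is a Lie group. By assumption, no $N_k$ is trivial. Let $B$ be the $G$-algebra of convergent sequences $(a_k)$ in $A$ with $a_k\in A^{N_k}$, and let $J_n$ consist of those supported on $\{1,\ldots,n\}$. The averages of any $a\in A$ over $N_k$ converge to $a$, so taking limits identifies $B/J$ with $A$. A $G$-semiprojective endomorphism $\theta$ has a partial lift for this problem. It is therefore a pointwise limit of $G$-homomorphisms $A\to A^{N_k}$. These are zero by the first paragraph, so $\theta=0$.
\end{proof}

The algebra $\mathcal{O}_2$ is semiprojective \cite{Bla85}, and every $G$ acts on it with the Rokhlin property \cite[Example~2.9]{Gar}. Hence Question~4.5 of \cite{Gar} has a negative answer for every $G$ that is not a Lie group.

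If $G$ is a Lie group, then its identity component $G_0$ is open. As a left $G_0$-space, $G$ is a finite disjoint union of copies of $G_0$, so the Rokhlin property passes from $G$ to $G_0$. By Theorem~\ref{thm:finite}, the only case that remains is the following, which we have not been able to settle.

\begin{qst}\label{qst:Lie}
Let a nontrivial compact connected Lie group $G$ act with the Rokhlin property on a separable semiprojective \ca\ $A$. Is $A$ approximately $G$-semiprojective?
\end{qst}

\section{Actions on one-dimensional algebras}

From now on, we do not assume the Rokhlin property. We treat noncommutative CW-complexes first (Theorem~\ref{thm:NCCW}), and then use them to handle commutative systems (Theorem~\ref{thm:commutative}).

\subsection{Noncommutative CW-complexes}

\begin{df}\label{df:NCCW}
A \emph{one-dimensional noncommutative CW-complex} is an algebra of the form
\[A=\{(f,a)\in C([0,1],F_1)\oplus F_0\colon f(0)=\partial_0(a),\ f(1)=\partial_1(a)\},\]
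where $\partial_0,\partial_1\colon F_0\to F_1$ are homomorphisms of finite dimensional \ca s. We call an action on $A$ \emph{cellular} if, for some such presentation, it comes from actions on $F_0$ and $F_1$ for which $\partial_0$ and $\partial_1$ are equivariant.
\end{df}

As in \cite{ELP}, we lift the edges first and the vertices afterwards. The two lifts can be made compatible once neighborhoods of the vertices are collapsed, and Corollary~\ref{cor:path} then removes the collapse.

\begin{prop}\label{prop:cellular}
Cellular actions are equivariantly semiprojective.
\end{prop}
\begin{proof}
For $s\in[0,\frac13]$, let $c_s\colon[0,1]\to[0,1]$ be equal to $0$ on $[0,s]$, equal to $1$ on $[1-s,1]$, and affine in between. Set $\theta_s(f,a)=(f\circ c_s,a)$. By Corollary~\ref{cor:path}, it suffices to show that $\theta=\theta_s$ is $G$-semiprojective for $s>0$.

Let $\varphi\colon A\to B/J$ be a lifting problem. The ideal $I=C_0((0,1),F_1)$ is $G$-semiprojective, by part~(2) of Proposition~\ref{prop:permanence}. After replacing $B$ by some $B/J_n$, there is thus a $G$-homomorphism $\rho\colon I\to B$ lifting $\varphi|_I$. Let $E$ be the set of all $(a,b)\in A\oplus B$ such that $\pi(b)=\varphi\theta(a)$ and
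\[b\,\rho\theta(x)=\rho\theta(ax),\qquad\rho\theta(x)\,b=\rho\theta(xa)\qquad\text{for all }x\in I.\]
This is an invariant $C^*$-subalgebra of $A\oplus B$.

We claim that the first coordinate map $E\to A$ is onto. Let $k\in I$ be a scalar function equal to $1$ on $[s,1-s]$, so that $k$ acts as a unit on $\theta(I)$. Given $a\in A$, choose a lift $b_0\in B$ of $\varphi\theta(a)$, and set
\[b=\rho\big(\theta(a)-(1-k)\theta(a)(1-k)\big)+(1-\rho(k))b_0(1-\rho(k)).\]
Then $(a,b)\in E$, which proves the claim.

The kernel $L$ of $E\to A$ is contained in $0\oplus J$. It is therefore the closure of the union of the invariant ideals $L_n=L\cap(0\oplus J_n)$. Moreover, $\widetilde I=\{(x,\rho\theta(x))\colon x\in I\}$ is an invariant ideal of $E$, with $\widetilde I\cap L=0$ and $E/(\widetilde I+L)=A/I=F_0$. Since $F_0$ is $G$-semiprojective, there are $n$ and a $G$-homomorphism $\tau\colon F_0\to E/(\widetilde I+L_n)$ lifting the identity of $F_0$.

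We have $L\cap(\widetilde I+L_n)=L_n$, so $E/L_n$ is the pullback of $E/L=A$ and $E/(\widetilde I+L_n)$ over $F_0$. Hence $a\mapsto(a,\tau(a+I))$ defines an equivariant splitting $A\to E/L_n$. Its composition with the second coordinate map $E/L_n\to B/J_n$ is a partial lift of $\varphi\theta$.
\end{proof}

An action that moves the points of the spectrum continuously is not cellular. For these actions we use an averaging iteration, similar to the one used for finite dimensional algebras in \cite{Phi}.

\begin{prop}\label{prop:circle}
Let $\alpha$ be an action of $G$ on $A=C(\T,M_m)$ which is transitive on the spectrum. Then $A$ is $G$-semiprojective.
\end{prop}
\begin{proof}
We first make the action smooth. Using an invariant measure, reparametrize $\T$ so that $G$ acts through $O(2)$. If $H$ is the stabilizer of a point, then $A$ is induced from the action of $H$ on the fiber $M_m$. Choose a finite dimensional representation of $G$ which contains $G\to O(2)$, and whose restriction to $H$ contains $M_m$. Its kernel acts trivially on $A$, so $\alpha$ factors through a Lie group. Thus $A$ is the section algebra of a smooth homogeneous bundle over a circle. Since $PU(m)$ is connected, this bundle is smoothly trivial. We may therefore assume that the orbit of every smooth element of $C(\T,M_m)$ is bounded in each $C^k$-norm.

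Let $u$ be the canonical central unitary of $A$, and let $S$ consist of $u$, $u^*$ and the matrix units $e_{ij}$. For $x\in S$, we then have expansions
\begin{equation}\label{eq:Fourier}
\alpha_g^{-1}(x)=\sum_{k,i,j}c_{kij}(g)u^ke_{ij},\qquad\sup_{g\in G}\sum_{k,i,j}(|k|+1)^2|c_{kij}(g)|<\infty.
\end{equation}

Let $\varphi\colon A\to B/J$ be a unital lifting problem. For a unital homomorphism $\psi\colon A\to B/J_n$ lifting $\varphi$, not necessarily equivariant, set
\[\psi^g=\beta_g\psi\alpha_g^{-1}\qquad\text{and}\qquad\delta(\psi)=\max_{g\in G}\max_{x\in S}\|\psi^g(x)-\psi(x)\|.\]
Such a $\psi$ exists because $A$ is semiprojective \cite{Bla85}. Each $\psi^g$ also lifts $\varphi$, so we can make $\delta=\delta(\psi)$ as small as we like by increasing $n$. The constants $C_i$ below depend only on $(A,\alpha)$.

The average $\overline\psi=\int_G\psi^g\,dg$ is an equivariant, unital, completely positive lift of $\varphi$. If $a$ and $b$ are words in $S$ of lengths $k$ and $l$, then
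\begin{equation}\label{eq:quadratic}
\|\overline\psi(ab)-\overline\psi(a)\overline\psi(b)\|=\Big\|\int_G(\psi^g(a)-\overline\psi(a))(\psi^g(b)-\overline\psi(b))\,dg\Big\|\leq4kl\delta^2.
\end{equation}
In particular, the elements of $\overline\psi(S)$ satisfy the defining relations of $A$ up to $8\delta^2$, and they satisfy them exactly modulo $J$.

For small $\delta$, the usual corrections by spectral projections and polar decompositions turn the $\overline\psi(e_{ij})$ into matrix units $f_{ij}$ with $\sum_if_{ii}=1$. These corrections have size linear in the error, and they change nothing modulo $J$. Let $v$ be the unitary part of $f_{11}\overline\psi(u)f_{11}$ in the corner given by $f_{11}$. The assignments $e_{ij}\mapsto f_{ij}$ and $u\mapsto\sum_if_{i1}vf_{1i}$ define a homomorphism $\psi'\colon A\to B/J_n$ lifting $\varphi$, with $\|\psi'(x)-\overline\psi(x)\|\leq C_1\delta^2$ for $x\in S$.

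By (\ref{eq:quadratic}) and induction, $\|\psi'(a)-\overline\psi(a)\|\leq(C_1+2)k^2\delta^2$ for words $a$ of length $k$. Using (\ref{eq:Fourier}) and the equivariance of $\overline\psi$, we get
\[\|(\psi')^g(x)-\overline\psi(x)\|=\|(\psi'-\overline\psi)(\alpha_g^{-1}(x))\|\leq C_2\delta^2\]
for $g\in G$ and $x\in S$. Therefore $\delta(\psi')\leq2C_2\delta^2$, while $\|\psi'(x)-\psi(x)\|\leq\delta+C_1\delta^2$ for $x\in S$. If the initial value of $\delta$ is small enough, the iteration $\psi\mapsto\psi'$ converges pointwise to an equivariant lift $A\to B/J_n$ of $\varphi$.
\end{proof}

Every action is built from the two kinds just considered.

\begin{thm}\label{thm:NCCW}
Every action of a compact group $G$ on a one-dimensional noncommutative CW-complex $A$ is equivariantly semiprojective.
\end{thm}
\begin{proof}
\emph{Step 1: reduction to finite orbits.} The spectrum $\widehat A$ is the union of a finite set $W_0$ and finitely many disjoint open intervals, and all of its points are closed. Let $R\subseteq\widehat A$ be the set of points having an open neighborhood whose associated ideal is isomorphic to $C_0(\R,M_m)$ for some $m$. Then $R$ is open and invariant, and it contains $\widehat A\setminus W_0$. It is Hausdorff, because the dimension of a representation is locally constant on $R$, and the irreducible representations of a fixed finite dimension form a Hausdorff space. So $R$ is a one-dimensional manifold with finitely many components.

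A compact group of homeomorphisms of the line has order at most two, and a compact group of homeomorphisms of the circle is finite or transitive. A component of $R$ which is a circle corresponds to a unital ideal isomorphic to $C(\T,M_m)$, hence to a direct summand of $A$. By Proposition~\ref{prop:circle} and part~(1) of Proposition~\ref{prop:permanence}, we may discard those circles whose stabilizer acts transitively. We may thus assume that all orbits in $\widehat A$ are finite. By Proposition~\ref{prop:cellular}, it now suffices to show that the action is cellular.

\smallskip
\emph{Step 2: the edges.} The complement of the finite set $G\cdot W_0$ consists of finitely many open intervals. If the stabilizer of one of them acts nontrivially on it, then it has exactly one fixed point there. Add these fixed points to $G\cdot W_0$, and call the resulting finite invariant set $W$. The stabilizer of each component of $\widehat A\setminus W$ fixes that component pointwise, so we can parametrize the components by $(0,1)$ equivariantly.

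Let $I$ be the ideal with spectrum $\widehat A\setminus W$. Then $Q=A/I$ is finite dimensional, and $I\cong C_0((0,1),F)$ with $F$ finite dimensional. The action on $I$ has the form $\alpha_g(f)(t)=\gamma^t_g(f(t))$, for actions $\gamma^t$ on $F$.

Fix $t_0\in(0,1)$. Since $(F,\gamma^{t_0})$ is $G$-semiprojective, the identity of the fiber at $t_0$ lifts equivariantly to the quotient of $I$ given by a closed neighborhood of $t_0$. Near $t_0$, this lift is a continuous family of equivariant isomorphisms $(F,\gamma^{t_0})\to(F,\gamma^t)$. Composing such families along a locally finite partition of $(0,1)$, we may assume that $\gamma^t=\gamma$ does not depend on $t$.

\smallskip
\emph{Step 3: the vertices.} Since $Q$ is $G$-semiprojective, $\id_Q$ lifts to a $G$-homomorphism $Q\to A/C_0((\delta,1-\delta),F)$ for some $\delta\in(0,\frac12)$. Evaluating it, we get $G$-homomorphisms $\sigma_t\colon Q\to F$ which depend continuously on $t\in(0,\delta]\cup[1-\delta,1)$. The embedding of $A$ into $M(I)\oplus Q$ identifies $A$ with
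\[\{(f,a)\in C_b((0,1),F)\oplus Q\colon\|f(t)-\sigma_t(a)\|\to0\text{ as }t\to0\text{ and as }t\to1\}.\]
Indeed, this algebra contains $A$, and it is also an extension of $Q$ by $I$.

Let $(v_i)$ be a basis of $Q$ as in (\ref{eq:basis}). The element
\[y_{t',t}=\sum_i\sigma_{t'}(v_i)\sigma_t(v_i)^*+(1-\sigma_{t'}(1))(1-\sigma_t(1))\]
is $\gamma$-invariant, and it satisfies $y_{t',t}\sigma_t(a)=\sigma_{t'}(a)y_{t',t}$ and $y_{t,t}=1$. For $t'$ near $t$, its unitary part conjugates $\sigma_t$ to $\sigma_{t'}$. Multiplying such unitaries, we obtain a continuous path $(w_t)_{t\in(0,1)}$ of unitaries in $F^\gamma$, equal to $1$ on $[\delta,1-\delta]$, such that $w_t^*\sigma_t(\cdot)w_t$ is constant on each of $(0,\delta]$ and $[1-\delta,1)$. Then $(f,a)\mapsto(w^*fw,a)$ is an equivariant isomorphism from $A$ onto the complex with boundary maps $\sigma_\delta,\sigma_{1-\delta}\colon Q\to F$. Hence the action is cellular.
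\end{proof}

\subsection{Commutative systems}
A one-dimensional ANR can have a dense set of branch points, and a compact group can act on its endpoints with infinite orbits. We show that it nevertheless admits arbitrarily small equivariant deformations into finite graphs.

We need the following facts, for which we refer to Section~4 of \cite{ST}. Let $X$ be a connected compact metrizable ANR of dimension at most one. Then $X$ is arcwise connected and locally arcwise connected, and it contains only finitely many simple closed curves. If it contains at least one, then there is a smallest subcontinuum containing all of them. It is a finite graph, called the \emph{core} of $X$. Moreover, like every Peano continuum, $X$ admits a geodesic metric \cite{Bin}.

\begin{thm}\label{thm:commutative}
Let $G$ be a compact group and let $X$ be a compact metrizable $G$-space. Then $C(X)$ is $G$-semiprojective if and only if $X$ is an ANR with $\dim(X)\leq1$.
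\end{thm}
\begin{proof}
If $C(X)$ is $G$-semiprojective, then it is semiprojective by Corollary~3.12 of \cite{PST}. Hence $X$ is an ANR of dimension at most one, by Theorem~1.2 of \cite{ST}.

Conversely, such a space has finitely many components. By part~(1) of Proposition~\ref{prop:permanence}, we may assume that it is connected. Fix a geodesic metric $d_X$ on $X$.

If $X$ contains a simple closed curve, let $Y$ be its core, which is invariant. Otherwise, $X$ is uniquely arcwise connected, and $d_X$ is additive along arcs. So is the invariant metric $\int_Gd_X(gx,gy)\,dg$. With this metric, $X$ is a compact $\R$-tree on which $G$ acts isometrically. Its circumcenter is a fixed point, and we let $Y$ consist of that point.

In both cases, $Y$ is an invariant connected finite graph containing every simple closed curve of $X$. Consequently, for each $x\in X$ there is a unique (possibly degenerate) arc $a_x$ which starts in $Y$, ends at $x$, and meets $Y$ only at its initial point. By uniqueness, $ga_x=a_{gx}$, and
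\begin{equation}\label{eq:arcs}
a_{x'}\subseteq a_x\cup U\qquad\text{whenever $U$ is arcwise connected and }x,x'\in U.
\end{equation}
The arc $a_x$ is a shortest path from $Y$ to $x$, so $d_X(\cdot,Y)$ is strictly increasing along it. Hence
\[\ell(x)=\int_Gd_X(gx,Y)\,dg\]
is an invariant continuous function which vanishes on $Y$ and is strictly increasing along every $a_x$. For $s\geq0$, let $R_s(x)$ be the point of $a_x$ at which $\ell$ takes the value $(\ell(x)-s)_+$. Each $R_s$ is equivariant, and $R_0=\id_X$.

We check that $(s,x)\mapsto R_s(x)$ is continuous. Let $(s_n,x_n)\to(s,x)$. By (\ref{eq:arcs}) and local arcwise connectedness, every cluster point of $R_{s_n}(x_n)$ lies on $a_x$. At such a point $\ell$ takes the value $(\ell(x)-s)_+$, so the point is $R_s(x)$.

Now fix $s>0$. Cover $X$ by arcwise connected open sets $U_1,\ldots,U_N$, on each of which $\ell$ varies by less than $s$, and pick $x_i\in U_i$. Let $x\in U_i$. Then either $R_s(x)\in Y$, or $\ell(R_s(x))=\ell(x)-s$. In the second case $R_s(x)\notin U_i$, so $R_s(x)\in a_{x_i}$ by (\ref{eq:arcs}). Thus $R_s(X)$ is an invariant subcontinuum of the finite graph $Y\cup a_{x_1}\cup\cdots\cup a_{x_N}$, and so it is itself a finite graph.

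The endomorphism $\theta_s(f)=f\circ R_s$ of $C(X)$ factors through $C(R_s(X))$, which is $G$-semiprojective by Theorem~\ref{thm:NCCW}. Corollary~\ref{cor:path} completes the proof.
\end{proof}

\end{document}
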